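\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Obstructions to pushing up in fusion systems at primes $p\ge 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\ge5$, we prove that a saturated fusion system of characteristic $p$-type is generated by its parabolic subsystems and its pearls, and we determine the $p$-groups on which the pearls can be needed.
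\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system $\F$ on a non-trivial $p$-group $S$ has \emph{characteristic $p$-type} if $N_\F(U)$ is constrained for every fully normalized $1\ne U\le S$. We call the subsystems $N_\F(U)$ with $1\ne U\trianglelefteq S$ \emph{parabolic}, and we call a system of characteristic $p$-type an \emph{obstruction to pushing up} if its parabolic subsystems do not generate it. For $p=2$ the obstructions are known from Aschbacher's generation theorem \cite{A}. This article treats the primes $p\ge5$. The answer involves three families of $p$-groups, which we describe first.

Throughout, $p\ge5$, $q=p^f$, $\KK=\FF_q$ and $H=\KK^\times$. Write $\KK(i)$ for the additive group of $\KK$ with $\lambda\in H$ acting as $\lambda^i$, and put $X=\KK(-1)$. Let $\WW$ be the ring of Witt vectors of $\KK$ and $[\lambda]\in\WW$ the Teichm\"uller lift of $\lambda$. The Lazard correspondence is used to identify $p$-groups of class less than $p$ with Lie rings.

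\begin{enumerate}
\item[\textbf{T1}:] Let $q=p$, $X=\langle x\rangle$, $m\ge3$ and $\gamma\in\{0,\dots,p-1\}$, with $\gamma=0$ unless $m\equiv1\pmod{p-1}$. Set
$$M(m,\gamma)=\ZZ_p[X]\big/\big((x-1)^m,\ 1+x+\dots+x^{p-1}-\gamma(x-1)^{m-1}\big),$$
with $\lambda\in H$ acting by $x^i\mapsto[\lambda]^mx^{i/\lambda}$. Call a Lie bracket $b$ on $M(m,\gamma)$ \emph{admissible} if it is $XH$-invariant and nilpotent of class less than $p$. If $A$ is the resulting $p$-group, put $R_b(m,\gamma)=A\rtimes X$.

\item[\textbf{T2}:] Let $q>p$, $2\le m\le p$ and $\beta,\gamma\in\KK$, with $\beta=0$ unless $(p+1)/2\le m\le p-2$, and $\gamma=0$ unless $m=p$. Let $A$ be the $\WW$-module with generators $e_1,\dots,e_m$ and relations $pe_i=0$ for $i<p$ and, if $m=p$, $pe_p=\gamma e_1$. Give $A$ the bracket
$$[ue_i,ve_j]=\begin{cases}(-1)^i\beta(uv)^{1/p}e_1&\text{if }i+j=p;\\0&\text{otherwise.}\end{cases}$$
Let $\lambda\in H$ multiply $\WW e_i$ by $[\lambda]^i$ for $i<p$, and $\WW e_p$ by $[\lambda]$. For $x\in X$ define an additive map $\partial_x$ by
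$$ue_1\mapsto0,\qquad ue_i\mapsto xue_{i-1}\quad(1<i<p),\qquad ue_p\mapsto xu^pe_{p-1},$$
and let $x$ act as $\sum_{k<p}\partial_x^k/k!$. Put $R(q,m,\beta,\gamma)=A\rtimes X$.

\item[\textbf{T3}:] For $0\ne\beta\in\FF_{25}$, the group $R(25,3,\beta,0)$ has a group of automorphisms $\Sigma\cong\SL_2(5)$ described in Lemma~\ref{sigma}. Let $S(\beta)$ be a Sylow $5$-subgroup of $R(25,3,\beta,0)\rtimes\Sigma$. It has order $5^9$.
\end{enumerate}

A \emph{$q$-pearl}, or simply a \emph{pearl}, of $\F$ is an elementary abelian $\F$-essential subgroup $V$ of order $q^2$ such that $O^{p'}(\Aut_\F(V))\cong\SL_2(q)$ acts naturally on $V$. For $q=p$ these are the abelian pearls of Grazian \cite{G}.

\begin{Thm}\label{Main}
Suppose that $p\ge5$ and that $\F$ is a saturated fusion system of characteristic $p$-type on $S$. Then $\F$ is generated by its parabolic subsystems and the $\F$-automorphism groups of its pearls. It is an obstruction to pushing up if and only if, for some $q$, it has a $q$-pearl which is not normal in $S$. In that case one of the following holds:
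\begin{enumerate}
\item[(i)] $q=p$ and $S\cong R_b(m,\gamma)$ has maximal class;
\item[(ii)] $q>p$ and $S\cong R(q,m,\beta,\gamma)$ with $3\le m\le p$; or
\item[(iii)] $q=25$ and $S\cong S(\beta)$.
\end{enumerate}
Furthermore, every group in (i), (ii) and (iii) supports an obstruction to pushing up.
\end{Thm}

The $5$-fusion system of the Monster has a $25$-pearl and a Sylow subgroup of order $5^9$ (see \cite{vB}), so that subgroup appears in (iii). The groups in (i) are given by the solutions of the Jacobi identity rather than by a list. The next result measures how many there are.

\begin{Thm}\label{Count}
Up to positive factors which are bounded in terms of $p$, the number of isomorphism types of groups of order $p^n$, $n\ge 4$, in Theorem~\ref{Main}(i) is $n$ if $p=5$, and is $p^{(p-5)n/(4p-4)}$ if $p\ge7$.
\end{Thm}

Together with \cite[Theorem~C]{GP}, this shows that for $p\ge7$ and $n\not\equiv1\pmod{p-1}$ the number of simple exotic fusion systems on groups of order $p^n$ grows at least exponentially with $n$.

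The problem of understanding the odd prime counterparts of Aschbacher's obstructions is raised by van Beek \cite[Introduction]{vB}, who proposes pearls and his own examples from the Monster as instances. The closest earlier result is due to Henke \cite{H1}. For minimal fusion systems with a unique maximal parabolic she determines one $p$-local subsystem at every prime, and obtains a classification when $p=2$. Grazian \cite{G} proved that a $p$-pearl forces $S$ to have maximal class, and we adapt her normalizer tower. Grazian and Parker \cite{GP} describe the fusion systems on groups of maximal class and show how a suitable automorphism of order $p-1$ produces a pearl, but leave open which groups occur. Maximal class groups with such an automorphism are studied in \cite{DE}. The cyclotomic description used for Theorem~\ref{Count} goes back to Leedham-Green and McKay \cite{LGM}; see \cite{EKS} for the associated Lie rings. The groups $R(q,m,0,0)$ are the polynomial groups $S_{m-1}(q)$ of \cite{CP,GPSvB}.

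Our treatment of the $p$-groups follows an idea of Parker and Semeraro \cite{PS}. They found that a central twist in the commutator relations of a maximal class $3$-group can preserve the automorphism which a pearl requires. They detect this by congruences on exponents, and then attach the pearl by amalgamation. Over $\FF_q$ the congruences become those of Lemma~\ref{digits}, and they lead to the twists $\beta$ and $\gamma$ in \textbf{T2}.

The prime $3$ is left open. Further configurations occur there, for example in Thompson's group \cite{vB}. We also do not list the other essential subgroups of an obstruction; for many of the groups this is done in \cite{GP,GPSvB,vB}. The classification of finite simple groups enters the proofs only through Theorem~\ref{FF}. Standard facts about fusion systems and finite groups are taken from \cite{AKO} and \cite{KS}.

\section{Towers}

A \emph{$q$-tower of height $m\ge2$} is a $p$-group $R=A\rtimes X$ with an action of $H$ which extends the action on $X$ and leaves invariant a series $1=A_0<A_1<\dots<A_m=A$. We require that $[A_i,R]\le A_{i-1}$, that $A_i/A_{i-1}$ is identified with $\KK(i)$, and that $(a,x)\mapsto[a,x]$ induces the multiplication $\KK(i)\times\KK(-1)\to\KK(i-1)$ for $2\le i\le m$. We write
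$$Z=A_1,\qquad V=XZ,\qquad B=XA_2.$$
Note that $B$ acts on $V=\KK(-1)\oplus\KK(1)$ as a Sylow $p$-subgroup of $\SL_2(q)$.

\begin{Lem}\label{basic}
The lower central series of $R$ is $R>A_{m-1}>\dots>A_0$, and we have $\Phi(R)=A_{m-1}$ and $N_R(V)=B$. If $1\ne x\in X$, then $C_R(x)=V$ and $x^R=xA_{m-1}$. If $q=p$, then $A$ may be replaced by any $H$-invariant maximal subgroup of $R$ not containing $X$.
\end{Lem}

\begin{proof}
If $a\in A_i\setminus A_{i-1}$ with $i\ge2$, then $[a,x]\notin A_{i-2}$ and $[a,X]$ covers $A_{i-1}/A_{i-2}$. This gives the first sentence and $C_R(x)=V$. Hence $|x^R|=q^{m-1}=|xA_{m-1}|$. The last claim holds because $[x^ka,x]=[a,x]$.
\end{proof}

\begin{Prop}\label{ptowers}
The $p$-towers of height $m\ge3$ are, as groups, exactly the groups $R_b(m,\gamma)$.
\end{Prop}

\begin{proof}
Let $R$ be a $p$-tower. Then $R$ has maximal class and order $p^{m+1}$. If $m\le p$, then $A$ has class less than $p$. If $m>p$, replace $A$ by $\gamma_1(R)=C_R(A_{m-1}/A_{m-3})$. The degree of commutativity $l$ of $R$ satisfies $l\ge1$ and $2l\ge(m+1)-2p+4$ by \cite{Bl,FA}. Thus $p+(p-1)l\ge m+1$, and again $A$ has class less than $p$. We regard $A$ as a Lie ring.

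Choose $e\in A\setminus A_{m-1}$ on which each $\lambda$ acts as $[\lambda]^m$, and put $\nu=1+x+\dots+x^{p-1}$. Then $e$ generates the $X$-module $A$ and $e(x-1)^{m-1}$ generates $A_1=C_A(x)$. So $e\nu=\gamma e(x-1)^{m-1}$ for some $\gamma$. As $\lambda$ acts on $e\nu$ as $[\lambda]^m$, we have $\gamma=0$ unless $m\equiv1\pmod{p-1}$. Thus $A$ is a quotient of $M(m,\gamma)$.

The submodules $(x-1)^iM(m,\gamma)$ have successive quotients of order at most $p$. Suppose that $(x-1)^{m-1}=c(x-1)^m+c'(\nu-\gamma(x-1)^{m-1})$ in $\ZZ_p[X]$. Then $c'$ has augmentation $0$, so $c'\nu=0$ and $(x-1)^m$ divides $(x-1)^{m-1}$, which is false. Hence $M(m,\gamma)$ is uniserial of order $p^m$, and $A\cong M(m,\gamma)$.

Conversely, let $b$ be admissible and put $A_i=(x-1)^{m-i}M(m,\gamma)$. By nilpotence the submodule $[A,A_i]$ does not contain $A_i$ for $i\ge1$, so it lies in $A_{i-1}$. It follows that $R_b(m,\gamma)$ is a tower.
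\end{proof}

\begin{Lem}\label{digits}
Suppose that $q>p$ and $1\le a,b,c\le p$. All maps below are biadditive and $H$-equivariant.
\begin{itemize}
\item[(i)] The $\FF_pH$-modules $\KK(-1),\KK(1),\dots,\KK(p-1)$ are irreducible and pairwise non-isomorphic, and $\KK(p)\cong\KK(1)$.
\item[(ii)] If $c<a$, then a non-zero map $\KK(a)\times\KK(-1)\to\KK(c)$ has $c=a-1$ and is a multiple of $uv$.
\item[(iii)] If $c<b\le a$, then a non-zero map $\KK(a)\times\KK(b)\to\KK(c)$ is either a multiple of $(uv)^{1/p}$ with $(a+b,c)\in\{(p,1),(2p,2)\}$, or a multiple of $u^{1/p^2}v^{1/p}$ with $(a,b,c)=(p,p-1,1)$.
\item[(iv)] Every map $\KK(a)\times\KK(a)\to\KK(-1)$ is zero.
\end{itemize}
\end{Lem}

\begin{proof}
Represent residues modulo $q-1$ by the $f$ base $p$ digits of the integers $1,\dots,q-1$. Multiplication by $p$ shifts the digits cyclically. The residue $p^ia$ has a single non-zero digit $a'$, where $a'=a$ if $a<p$ and $a'=1$ if $a=p$. The residue $-1$ has digits $p-2,p-1,\dots,p-1$. Now $\KK(a)$ is irreducible when the $f$ shifts of $a$ are distinct, and two such modules are isomorphic exactly when their exponents are shifts of each other. This gives (i).

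A biadditive map is uniquely a linear combination of monomials $u^{p^i}v^{p^j}$ with $i,j\in\ZZ/f$. A monomial can occur in an equivariant map only if
$$p^ia+p^jb\equiv c\pmod{q-1}.$$
In (ii) the condition reads $p^ia\equiv c+p^j$. The right side has a single non-zero digit only if $j=0$, and then $a=c+1$ and $i=0$. In (iii) the digits $a'$ and $b'$ must be in the same position. Then either $a'+b'=c$, which forces $a=b=p$, or $a'+b'=p$ and $c=1$. Reading off the positions gives the monomials listed. Finally, $p^ia+p^ja$ never has two different digits greater than $1$, whereas $-1$ does. This proves (iv).
\end{proof}

\begin{Prop}\label{qtowers}
For $q>p$ and $2\le m\le p$, the $q$-towers of height $m$ are exactly the $R(q,m,\beta,\gamma)$.
\end{Prop}

\begin{proof}
Let $R$ be such a tower. Suppose that $[A,A]$ lies in $A_c$ but not in $A_{c-1}$, where $c\ge2$. Choose a minimal pair $(a,b)$ with $[A_a,A_b]\not\le A_{c-1}$. Commutation induces a non-zero map $\KK(a)\times\KK(b)\to\KK(c)$ with $c<a,b$. By Lemma~\ref{digits}(iii), $a=b=p$ and the map is a multiple of $(uv)^{1/p}$, which is not alternating. Hence $[A,A]\le A_1$ and we may regard $A$ as a Lie ring.

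The additive group of $A$ is the direct sum of its $H$-homogeneous components, each of which is a $\WW$-module. By Lemma~\ref{digits}(i) these are the $\KK(i)$, except that for $m=p$ one component is an extension of $A_1$ by $\KK(p)$. Any product of $p$ of the operators $x-1$, $x\in X$, is zero on $A$. So $\partial_x=\log x$ is defined and is additive in $x$. By Lemma~\ref{digits}(ii), we can choose generators $e_i$ so that the additive group and the actions of $X$ and $H$ are as in \textbf{T2}.

By Lemma~\ref{digits}(iii), the bracket is determined by formulae
$$[ue_i,ve_{p-i}]=\beta_i(uv)^{1/p}e_1\quad\text{and, if $m=p$,}\quad[ue_p,ve_{p-1}]=\kappa(uv)^{1/p}e_1,$$
the remaining pairs of summands commuting. We use its invariance under $\exp\partial_1$. Applying this automorphism to $[ue_p,ve_p]=0$ gives $\kappa(u^{1/p}v-uv^{1/p})+\kappa'uv=0$ for some constant $\kappa'$ and all $u,v$. So $\kappa=0$. Applying it to $[e_i,e_j]=0$ with $i+j=p+1$ and $2\le i,j\le m$ gives $\beta_{i-1}+\beta_i=0$. Thus $\beta_i=(-1)^i\beta$ for some $\beta$. If $m\ge p-1$, then $\beta=0$ because $e_1$ is central. If $m<(p+1)/2$, no $\beta_i$ occurs. Hence $R\cong R(q,m,\beta,\gamma)$.

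For the converse, the bracket in \textbf{T2} is alternating and has central values, so only its $X$-invariance needs checking. Let $\beta\ne0$ and $i+j=p+k$ with $k\ge1$. Then $i-k$ and $j-k$ are at least $2$, and the bracket of the images of $ue_i$ and $ve_j$ under $x$ is a multiple of $\sum_{r+s=k}(-1)^r/(r!s!)=0$. For $i+j\le p$ invariance is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Count}]
We may suppose that $m=n-1$ is large. Here ``bounded'' means bounded in terms of $p$. Let $\zeta$ be a primitive $p$th root of unity and $\mathcal O=\ZZ_p[\zeta]$. Let $x$ act on $\mathcal O$ as multiplication by $\zeta$, and $\lambda$ as the automorphism $\zeta\mapsto\zeta^{1/\lambda}$. Write $m+j=(k+1)(p-1)$ with $0\le j<p-1$, and put $\Lambda=(\zeta-1)^j\mathcal O$. Then $M(m,0)\cong\Lambda/p^{k+1}\mathcal O$, and every $M(m,\gamma)$ maps onto $\Lambda/p^k\Lambda$ with kernel of bounded order.

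Let $\B$ be the $\ZZ_p$-module of $XH$-invariant alternating bilinear maps $\Lambda\times\Lambda\to\Lambda$. After extending scalars, $\Lambda$ is induced from a faithful linear character of $X$. So the rank of $\B$ is the number of pairs of distinct non-zero residues modulo $p$ with sum $1$, namely $d=(p-3)/2$. Let $\omega(t)$ be the number of $\ZZ_p^\times$-orbits on $(\ZZ/p^t)^d$. Then $\omega(t)=t+1$ if $d=1$, and otherwise $\omega(t)$ is $p^{(d-1)t}$ up to a bounded factor. As $k=n/(p-1)+O(1)$, it suffices to bound the number of groups above and below by constant multiples of $\omega(k/2+O(1))$.

No non-zero element of $\B$ satisfies the Jacobi identity. Indeed, it would make $\mathbb Q_p(\zeta)$ a Lie algebra with a fixed-point-free automorphism of order $p$. Such an algebra is nilpotent \cite{Hi}, hence abelian as $X$ acts irreducibly. By compactness there is a bounded $c$ such that no element of $\B\setminus p\B$ satisfies the Jacobi identity modulo $p^c$.

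An admissible bracket induces a bracket $b$ on $\Lambda/p^k\Lambda$. Summing a lift of $b$ over $XH$ shows that $pb$ is the reduction of some $\tilde b\in\B$. This satisfies the Jacobi identity modulo $p^k$, so $\tilde b\in p^s\B$ with $s=\lfloor(k-c)/2\rfloor$. The map from admissible brackets to $p^s\B/p^k\B$ has bounded fibres and commutes with $\ZZ_p^\times$. Brackets in the same $\ZZ_p^\times$-orbit give isomorphic groups, so the upper bound follows.

Now take $s=\lceil(k+1)/2\rceil$. Each element of $p^s\B$ induces an admissible bracket of class at most $2$ on $M(m,0)$ for which $A=\gamma_1(R)$. These brackets fall into at least $\omega(k-s)$ orbits. The orbit is determined by the group $R$, the action of $H$ and the element $x$, because the generator $e$ in Proposition~\ref{ptowers} is unique up to $\ZZ_p^\times$. Two actions of $H$ which agree on $R/\Phi(R)$ are conjugate in $\Aut(R)$ by the Schur--Zassenhaus theorem. For a given action, two choices of $x$ which agree modulo $\Phi(R)$ are $C_R(H)$-conjugate, by Lemma~\ref{basic} and coprime action. So each group arises from a bounded number of orbits, and this gives the lower bound.
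\end{proof}

\section{Automorphisms of towers}

In this section $R$ is a $q$-tower of height $m$, with $m\le p$ if $q>p$. Put
$$\ov R=R/\Phi(R)=\ov X\oplus\ov A=\KK(-1)\oplus\KK(m).$$
Commutation $\ov R\times\ov R\to A_{m-1}/A_{m-2}$ is a non-degenerate alternating $\KK$-form; for $q>p$ this follows from Proposition~\ref{qtowers}. Automorphisms of $R$ therefore permute the $1$-dimensional subspaces, or \emph{lines}, of $\ov R$, and so act semilinearly. By a \emph{unipotent} element we mean a $\KK$-linear $p$-element.

\begin{Lem}\label{dickson}
Suppose that $\Gamma\le\GaL(\ov R)$ contains the image of $H$ and, if $m>2$, is induced by automorphisms of $R$. Assume that $\ov X$ is moved by some $p$-element of $\Gamma$ and by every non-trivial unipotent element of $\Gamma$. Then one of the following holds.
\begin{itemize}
\item[(i)] After a suitable choice of $A$ when $q=p$, the group $\Gamma$ fixes $\ov A$, and its unipotent elements form a non-trivial normal subgroup $\Theta$. If $q=p$ or $m<p$, then $\Theta\cong\KK(m+1)$ consists of all unipotent elements fixing $\ov A$.
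\item[(ii)] $R=R(25,3,\beta,0)$ with $\beta\ne0$, and the unipotent elements of $\Gamma$ generate $\SL_2(5)$.
\end{itemize}
\end{Lem}

\begin{proof}
If $q=p$, then $\Gamma$ does not contain $\SL_2(p)$, so it has a normal subgroup of order $p$ and (i) follows from Lemma~\ref{basic}. Suppose that $q>p$. The $H$-orbits on the lines other than $\ov X$ and $\ov A$ have length $h=(q-1)/\gcd(m+1,q-1)>1$. Let $\mathcal P$ be the set of lines fixed by some non-trivial unipotent element of $\Gamma$. We use Dickson's list of subgroups of $\PGL_2(q)$.

Assume that $\mathcal P$ is empty. Then $p$ divides $f$, so $h>5$. The image of $\Gamma\cap\GL_2(q)$ in $\PGL_2(q)$ is a $p'$-group with an element of order $h$. It is thus cyclic or dihedral, and the image of $H$ is characteristic in it. So $\Gamma$ permutes $\{\ov X,\ov A\}$ and its $p$-elements fix $\ov X$, a contradiction.

If $|\mathcal P|=1$, then $\mathcal P=\{\ov A\}$. The unipotent elements fixing $\ov A$ form the $H$-module $\KK(m+1)$, which is irreducible for $m<p$. Hence (i) holds.

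If $|\mathcal P|>1$, then the unipotent elements generate $\SL_2(q_0)$ for a subfield $\FF_{q_0}$, and $|\mathcal P|=q_0+1$. The subfield is proper as $\ov X\notin\mathcal P$. Thus $h\le\sqrt q+1$, which gives $\sqrt q\le m+2$. In particular $m\ge3$. If $m\ge4$, or $m=3$ and $\beta=0$, then $A=C_R(A_{m-1}/A_{m-3})$ is characteristic in $R$, whereas $\Gamma$ fixes no line. So $m=3$, $\beta\ne0$ and $q=25$.
\end{proof}

\begin{Lem}\label{top}
Suppose that $q>p=m$. If $g\in\Aut(R)$ induces a non-trivial unipotent element on $\ov R$, then $g^p$ is not inner.
\end{Lem}

\begin{proof}
Here $R=R(q,p,0,\gamma)$ and $A$ is abelian and characteristic. So $x^g=x\delta(x)$ for $x\in X$, where $\delta(x)\in A$ has image $cx$ in $\KK(p)$ for some fixed $c\ne0$. The action of $g$ on $A$ commutes with that of $X$. Hence $g$ centralizes each $A_i/A_{i-1}$, and the maps $t_i:\KK(i)\to\KK(i-1)$ induced by $g-1$ satisfy $t_{i-1}(xu)=xt_i(u)$. They are therefore all multiplication by one scalar $t$.

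Since $pA_{p-1}=0$, we have $1+y+\dots+y^{p-1}=p+(y-1)^{p-1}$ on $A$ for $y\in X\cup\{g\}$. The equation $(x\delta(x))^p=1$ thus reads $\gamma(cx)^{1/p}+cx^p=0$, and so $\gamma\ne0$. Similarly
$$x^{g^p}=x\cdot\big(\gamma(cx)^{1/p}+t^{p-1}cx\big)e_1.$$
Thus $g^p$ normalizes $V$ and does not act $\KK$-linearly on it. As $N_R(V)=B$ acts linearly, $g^p$ is not inner.
\end{proof}

\begin{Lem}\label{sigma}
Let $R=R(25,3,\beta,0)$ with $\beta\ne0$, and let $\tau=2\in H$. Then $C_{\Aut(R)}(\tau)$ has a unique maximal perfect subgroup $\Sigma$, and $\Sigma\cong\SL_2(5)$ acts faithfully on $\ov R$ and on $Z$. The stabilizer of $\ov X$ in $\Sigma$ has order $6$ and acts by scalars on each of $X$ and $Z$. Furthermore, $R$ is characteristic in $S(\beta)$.
\end{Lem}

\begin{proof}
The Lie ring of $R$ is the sum of the three $\tau$-eigenspaces $X\oplus\KK e_3$, $\KK e_2$ and $Z=\KK e_1$. The bracket identifies the first of these with $\Hom_{\FF_5}(\KK e_2,Z)$ by
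$$x+ue_3\ \longmapsto\ \big(ve_2\mapsto(xv+\beta(uv)^{1/5})e_1\big).$$
Scalar multiplication corresponds to precomposition with scalars. Let $\Sigma=\SL_{\FF_5}(Z)$ act naturally on $Z$, trivially on $\KK e_2$, and by composition on $\Hom_{\FF_5}(\KK e_2,Z)$. The last action is $\KK$-linear, and has determinant $1$ as $\Sigma$ is perfect. So $\Sigma$ preserves the bracket.

An automorphism commuting with $\tau$ is determined by its actions on $\KK e_2$ and $Z$, and it acts on $\KK e_2$ through the soluble group $\GaL_1(25)$. Hence $\Sigma$ contains every perfect subgroup of $C_{\Aut(R)}(\tau)$. As $X$ corresponds to the $\KK$-linear maps, its stabilizer consists of the six $\KK$-linear elements of $\Sigma$.

Finally, let $S=S(\beta)$. Elements of $S\setminus R$ act non-trivially on $\ov R$, and elements of $R\setminus Z$ have at least $25$ conjugates. It follows that $|Z(S)|=5$, $Z_2(S)=Z$ and $R=C_S(Z_2(S))$.
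\end{proof}

\section{Fusion systems with pearls}

Let $\F$ be any saturated fusion system on $S$. We work in its subcentric linking locality $\mathcal L$, which exists by \cite[Theorem~A]{H2}; see also \cite{Ch}. The objects of $\mathcal L$ include all $\F$-centric subgroups. They include all non-trivial subgroups of $S$ if $\F$ has characteristic $p$-type. For an object $U$ write $N(U)=N_{\mathcal L}(U)$. The following properties are used without further mention.
\begin{itemize}
\item $N(U)$ is a finite group of characteristic $p$, and $C_{N(U)}(U)\le U$ if $U$ is centric.
\item If $U$ is fully normalized, then $N_S(U)\in\Syl_p(N(U))$ and $N(U)$ has fusion system $N_\F(U)$.
\item Each $\F$-morphism defined on $U$ is conjugation by some $g\in\mathcal L$, and conjugation by $g$ is an isomorphism $N(U)\to N(U^g)$.
\item If $U'\le N_S(U)$ is an object, then $N_{N(U)}(U')$ is a subgroup of $N(U')$.
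\end{itemize}

\begin{Prop}\label{sylow}
If $\F$ has a $q$-pearl which is not normal in $S$, then one of (i), (ii) and (iii) of Theorem~\ref{Main} holds.
\end{Prop}

\begin{proof}
Let $E$ be the pearl. The preimage of $\SL_2(q)$ in $N(E)$ splits over $E$, as the central involution inverts $E$. So $N_S(E)$, with the action of a torus $H$, is a $q$-tower of height $2$. Among the $q$-towers $R\le S$ for which $H$ acts as a subgroup of $N(R)$, $V=XZ$ is $\F$-conjugate to $E$, and $m\le p$ if $q>p$, choose one of maximal height $m$. We may take $R$ fully normalized. If $R=S$, then $m\ge3$ and Propositions~\ref{ptowers} and~\ref{qtowers} apply. So suppose that $R<S$.

Put $G=N(R)$ and $\Gamma=G/R$. By Lemma~\ref{basic}, the stabilizer of $\ov X$ in $G$ is $RN_G(V)$. Since $B$ has order $q^3$, it is a Sylow subgroup of $N(V)$. Hence the stabilizer of $\ov X$ in $\Gamma$ is a $p'$-group. As $R$ is centric, $C_G(\ov R)$ is a $p$-group, and so $\Gamma$ acts faithfully on $\ov R$. Also $p$ divides $|\Gamma|$. Thus Lemma~\ref{dickson} applies.

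In case (ii) of that lemma, $\tau$ is central in $\Gamma$ and $C_R(\tau)=1$. So $G=R\rtimes C_G(\tau)$, and Lemma~\ref{sigma} gives $N_S(R)\cong S(\beta)$. As $R$ is characteristic in this group, $S=N_S(R)$.

In case (i), Lemma~\ref{top} shows that $q=p$ or $m<p$. Let $R^+\le S$ be the preimage of $\Theta$. The factors $R/A$ and $A_i/A_{i-1}$ are irreducible for $H$, so $R^+$ centralizes them. If $q>p$, then $R^+/A$ is abelian by Lemma~\ref{digits}(iv), and its two composition factors are not isomorphic. If $q=p$, then $R^+/A$ has order $p^2$ and is not cyclic, because $A=[R,R^+]$. In both cases $R/A$ has an $H$-invariant complement $A^+/A$ in the abelian group $R^+/A$. Now $R^+=A^+\rtimes X$ is a tower of height $m+1$, contrary to the choice of $R$.
\end{proof}

\begin{Lem}\label{needed}
If $\F$ has a pearl $V$ which is not normal in $S$, then $\F$ is not generated by its parabolic subsystems.
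\end{Lem}

\begin{proof}
Let $E\in V^\F$. Then $E$ is self-centralizing and not normal in $S$. The lines of $E$ are the fixed spaces of the Sylow $p$-subgroups of $\Aut_\F(E)$, so $\F$-isomorphisms preserve lines. All elements of $N_S(E)\setminus E$ have the same fixed space on $E$, a line which we denote by $Z_E$.

Let $1\ne U\trianglelefteq S$ and let $\varphi:E\to E'$ be an isomorphism in $N_\F(U)$. If $U\not\le E$, then $\varphi$ extends to $N_{EU}(E)>E$, and so $Z_E\varphi=Z_{E'}$. If $U\le E$, then $U\le Z_E$, since otherwise $E=C_S(U)\trianglelefteq S$. Likewise $U\le Z_{E'}$, and again $Z_E\varphi=Z_{E'}$. Hence every automorphism of $V$ in the system generated by the parabolic subsystems fixes $Z_V$. But $\Aut_\F(V)$ is irreducible.
\end{proof}

\begin{Prop}\label{exist}
Each group $S$ in Theorem~\ref{Main}(i)--(iii) supports a saturated fusion system of characteristic $p$-type with a pearl which is not normal in $S$.
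\end{Prop}

\begin{proof}
In (i) and (ii) let $R=S$ and $G=R\rtimes H$. In (iii) let $R=R(25,3,\beta,0)$ and $G=R\rtimes\Sigma H$. Then $G$ has characteristic $p$ and $S\in\Syl_p(G)$. By Lemmas~\ref{basic} and~\ref{sigma}, $V$ is centric and fully normalized in $\F_S(G)$ with $N_S(V)=B<S$. Moreover $\Aut_G(V)$ is a triangular subgroup of $\GL_2(q)$ which contains a Borel subgroup of $\SL_2(q)$. It is therefore strongly $p$-embedded in $\Delta=\SL_2(q)\Aut_G(V)$.

By \cite[Theorem~C]{S} or \cite[Proposition~5.1]{BLO}, saturation is preserved if the automizer of a fully normalized abelian centric subgroup is enlarged to a group in which it is strongly $p$-embedded. So $\F=\langle\F_S(G),\Delta\rangle$ is saturated, and $V$ is a pearl.

Let $U\ne1$ be fully normalized, and let $D$ run over $N_S(U)$ and the essential subgroups of $N_\F(U)$. Suppose that no $D$ lies in a $G$-conjugate of $V$. Then $\Aut_\F(D)=\Aut_G(D)$ for all $D$. So $N_\F(U)$ is the fusion system of $N_G(U)$, a group of characteristic $p$, and is constrained.

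Otherwise some $D$ equals a conjugate of $V$, as $D$ is self-centralizing in $N_S(U)$. If $U$ lies in a line of $D$, then $\Aut_{N_\F(U)}(D)$ has a normal Sylow $p$-subgroup, and so $D=N_S(U)$. If it does not, then $D=C_S(U)$. Either way $D$ is abelian, centric and strongly closed in $N_\F(U)$, and so $N_\F(U)$ is constrained.
\end{proof}

\section{Pushing up}

We write $J(T)$ for the subgroup generated by the elementary abelian subgroups of maximal order in $T$. We need two results on finite groups, stated here for $p\ge5$.

\begin{Thm}[{\cite[Theorems 1 and 2]{MS}}]\label{FF}
Let $G$ be a finite group with $O_p(G)=1$ and $W$ a faithful $\FF_pG$-module. Suppose that the subgroup $G_1$ generated by the best offenders on $W$ is non-trivial. Then $O^p(G_1)$ is a non-trivial product of components of $G$, each of Lie type in characteristic $p$.
\end{Thm}

\begin{Thm}[{The local $C(G,T)$ theorem \cite{BHS}}]\label{CGT}
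Let $G$ have characteristic $p$ and $T\in\Syl_p(G)$. Let $C(G,T)$ be generated by the normalizers of the non-trivial characteristic subgroups of $T$. If $G\ne C(G,T)$, then $G=C(G,T)K_1\cdots K_r$, where the $K_i$ commute pairwise, are permuted by $G$ and are normalized by $J(T)$, and each $K_i$ is the semidirect product of a natural module with a group $\SL_2(q_i)$, $q_i$ a power of $p$.
\end{Thm}

We also use Tits' lemma \cite[Theorem~2.6.7]{GLS}: in a product of groups of Lie type in characteristic $p$, an overgroup of a Sylow $p$-subgroup lies between $O^{p'}(Y)$ and $Y$ for some parabolic subgroup $Y$.

From now on $\F$ has characteristic $p$-type. Let $\F_1$ be generated by the parabolic subsystems and the $\F$-automorphism groups of the pearls, and assume for a contradiction that $\F_1\ne\F$. By Alperin's theorem there is a fully normalized $U\ne1$ with $N_\F(U)\not\subseteq\F_1$. Choose it so that $T=N_S(U)$ has maximal order. Then $T<S$. Choose $P$ minimal subject to $T\le P\le N(U)$ and $\F_T(P)\not\subseteq\F_1$. Then $P$ has characteristic $p$.

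\begin{Lem}\label{max}
Every $\F$-morphism defined on a subgroup of order at least $|T|$ lies in $\F_1$. If $C$ is a non-trivial normal $p$-subgroup of $P$, then $C$ is fully normalized and $T=N_S(C)\in\Syl_p(N(C))$. In particular, $C$ is not characteristic in $T$.
\end{Lem}

\begin{proof}
An essential subgroup of order at least $|T|$ has a normalizer larger than $T$. So the first claim follows from Alperin's theorem and the choice of $U$. Take $\alpha\in\Hom_\F(N_S(C),S)$ with $C\alpha$ fully normalized. Then $\alpha\in\F_1$ and $\F_T(P)\subseteq N_\F(C)$, so $N_\F(C\alpha)\not\subseteq\F_1$. Hence $|N_S(C\alpha)|\le|T|$, and the rest follows.
\end{proof}

\begin{Lem}\label{minpar}
$T$ lies in a unique maximal subgroup of $P$.
\end{Lem}

\begin{proof}
We first show that $P$ is not a product $P_1P_2$ of proper overgroups of $T$. Otherwise let $Y,Y^g\le T$ and write $g=g_1g_2$ with $g_i\in P_i$. Then $Y^{g_1}\le P_1\cap P_2$, so by Sylow's theorem we may arrange that $Y^{g_1}\le T$. Thus $\F_T(P)$ is generated by $\F_T(P_1)$ and $\F_T(P_2)$, against the minimality of $P$.

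Put $W=\langle\Omega_1(Z(T))^P\rangle$, $C=C_P(W)$ and $\ov P=P/C$, so that $O_p(\ov P)=1$. By Lemma~\ref{max}, $CT\ne P$. The Frattini argument and the first paragraph give $T\cap C\trianglelefteq P$. Hence $J(T)\not\le C$, and $\ov P$ contains a non-trivial best offender on $W$. By Theorem~\ref{FF}, $\ov P$ has a non-trivial normal subgroup $\ov M$ which is a product of groups of Lie type in characteristic $p$. As $\ov T\cap\ov M$ is not normal in $\ov P$, a second Frattini argument gives $\ov P=\ov M\,\ov T$.

The group $P$ acts on the building of $\ov M$, and $P$ and $T$ have the same orbits on the set of types. Let $c$ be the chamber fixed by $T$. For a $T$-invariant set $I$ of types, let $P_I$ be the stabilizer of the $I$-residue of $c$.

Suppose that $Y,Y^g\le T$, so that $Y$ fixes $c$ and $c'=cg^{-1}$. If $c\ne c'$, take the first type on a minimal gallery from $c$ to $c'$, and let $I'$ be its $Y$-orbit. The projection of $c'$ to the $I'$-residue of $c$ is fixed by $Y$ and is closer to $c'$ than $c$ is. Repeating this, we get $Y$-fixed chambers $c=c_0,\dots,c_k=c'$ such that consecutive ones lie in a residue whose type is a $T$-orbit. Choose $g_i\in P$ with $c_ig_i=c$ and $Y^{g_i}\le T$, taking $g_0=1$ and $g_k=g$. Then each $g_{i-1}^{-1}g_i$ lies in $P_I$ for some $T$-orbit $I$. So the systems $\F_T(P_I)$ generate $\F_T(P)$, and minimality shows that $T$ is transitive on the types.

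Finally let $T\le P_1<P$. Then $P_1CT\ne P$, so $\ov{P_1}\not\ge\ov M$. By Tits' lemma and transitivity, $P_1\le P_\emptyset$.
\end{proof}

Lemmas~\ref{max} and~\ref{minpar} give $C(P,T)\ne P$. By Theorem~\ref{CGT} and Lemma~\ref{minpar}, $P=KT$, where $K=K_1\times\dots\times K_r$ and $T$ permutes the factors $K_i=V_i\rtimes\SL_2(q)$ transitively. In particular $r$ is a power of $p$. Put
$$V=V_1\cdots V_r,\quad B_i=T\cap K_i,\quad Q=O_p(P),\quad Z_0=C_Q(K),\quad J=J(T).$$
We have $[Q,K]\le V$, and $V\le Z(Q)$ as each $V_i$ is irreducible. The action of an involution of $K$ inverting $V$ shows that $Q=V\times Z_0$. Also $C_P(V)\cap K=V$, so $C_P(V)=Q$.

\begin{Lem}\label{thompson}
$J=B_1\times\dots\times B_r\times J(Z_0)$.
\end{Lem}

\begin{proof}
Let $E\le T$ be elementary abelian of maximal order, and let $E_i\le\GaL_2(q)$ be the group it induces on $V_i$. Put $n_i=|E_i||C_{V_i}(E)|$. If $E_i$ is linear, then $n_i\le q^2$. If not, then $q\ge p^p$ and $n_i\le pq\cdot q^{2/p}<q^2$. Now
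$$|E|\ge|V(E\cap Q)|\ge|E|\prod_i(q^2/n_i).$$
So every $E_i$ is linear and $E\le B_1\cdots B_rQ=B_1\times\dots\times B_r\times Z_0$. As $J(B_i)=B_i$, the result follows.
\end{proof}

Set $Q^*=Q\cap J=V\times J(Z_0)$. This subgroup is normal in $P$, so $T\in\Syl_p(N(Q^*))$. It contains an elementary abelian subgroup of maximal order in $T$.

\begin{Lem}\label{signalizer}
If $1\ne D\le J$ is normalized by $K_1J$, then $V_1\le Z(O_p(N(D)))$.
\end{Lem}

\begin{proof}
First let $Y_0$ be a $p$-subgroup of $N(Q^*)$ normalized by $K_1J$. Then $J=J(Y_0J)$, so $Y_0$ normalizes $J$. Hence it normalizes $\langle J^{K_1}\rangle=K_1J$ and $O^p(K_1J)=K_1$. Therefore
\begin{equation}\label{e:sig}
[Y_0,K_1]\le Y_0\cap K_1\le V_1.
\end{equation}

Put $Q_1=O_p(K_1J)\ge Q^*$ and $L=O_p(N(D))Q_1$. Let $Y$ be maximal among the $K_1J$-invariant subgroups with $Q_1\le Y\le L$ and $[Y,K_1]\le V_1$. Then $V_1=[Y,K_1]$ is normal in $Y$, and by irreducibility it lies in $\Omega=\Omega_1(Z(Y))$. The group $\Omega$ centralizes $Q^*$, which contains an elementary abelian $p$-subgroup of maximal order in $N(Q^*)$. So $\Omega\le Q^*$.

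Let $Y^+=N_L(Y)$. As $K_1$ centralizes $Y/\Omega$, so does $[Y^+,K_1]$, and this group therefore normalizes $Q^*$. Since $K_1$ is perfect, (\ref{e:sig}) gives $[Y^+,K_1]=[Y^+,K_1,K_1]\le V_1$. Thus $Y^+=Y$, so $Y=L$ and $V_1\le Z(L)$. Finally $[O_p(N(D)),K_1]\ne1$, as $N(D)$ has characteristic $p$. This commutator therefore equals $V_1$, and the lemma follows.
\end{proof}

\begin{Lem}\label{one}
We have $r=1$ and $J(Z_0)$ is elementary abelian. There is $g\in N_S(J)$ with $[V,V^g]\ne1$.
\end{Lem}

\begin{proof}
Put $N=N_S(J)>T$. Suppose that $\langle V_1^N\rangle$ is abelian. Then it lies between $V$ and $C_J(V)=Q^*$, so it is normal in $P$. This contradicts Lemma~\ref{max}. Hence $[V_1,V_1^g]\ne1$ for some $g\in N$.

Write $J=B_1\times J_0$ with $J_0=C_J(K_1)$, and put $D=J_0\cap J_0^g$. If $D\ne1$, then Lemma~\ref{signalizer} applies to both $D$ and $D^{g^{-1}}$. It puts $V_1$ and $V_1^g$ in $Z(O_p(N(D)))$, which is impossible. So $D=1$ and $|J_0|\le|B_1|$. Thus $r\le2$, which means that $r=1$ and $J_0=J(Z_0)\trianglelefteq P$.

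The group $B_1$ is directly indecomposable and $|J_0|\le|B_1|$. By the Krull--Remak--Schmidt theorem, $B_1Z(J)$ has at most two images under $\Aut(J)$. As $N$ has odd order, it normalizes $B_1Z(J)$ and hence also $C_J(B_1)'=J_0'$. Lemma~\ref{max} yields $J_0'=1$.
\end{proof}

Write $B=B_1$ and $J_0=J(Z_0)$. With a torus $H\le N_K(B)$, the group $B$ is a $q$-tower of height $2$ in which $V=XZ$. We have $J'=Z$ and $Z(J)=Z\times J_0$. The group $G=N(J)$ acts semilinearly on $J/Z(J)=\ov B$. Let $\Gamma$ be its image.

An element of $T$ which acts linearly on $\ov B$ centralizes $V/Z$. It therefore acts linearly on $V$ and lies in $B\times Z_0$. Thus
\begin{equation}\label{e:nounip}
\text{no element of $T$ induces a non-trivial unipotent element on $\ov B$.}
\end{equation}
The stabilizer of $\ov X$ in $G$ is $N_G(Q^*)$, which has $T$ as a Sylow subgroup, and the element $g$ of Lemma~\ref{one} moves $\ov X$. So Lemma~\ref{dickson} applies with $m=2$. It gives a normal subgroup $\Theta\cong\KK(3)$ of $\Gamma$ whose non-trivial elements are unipotent and move $\ov X$.

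\begin{Lem}\label{selfcent}
We have $Q=V$, and $K$ is normal in $N(V)$. In particular, $N(V)/V\le\GaL_2(q)$.
\end{Lem}

\begin{proof}
Suppose that $Z_0\ne1$, so that $J_0\ne1$. The normal subgroup $C_G(Z(J)/Z)$ of $G$ contains $H$, so its image in $\Gamma$ contains $[\Theta,H]=\Theta$. Let $Y$ be the preimage of $\Theta$ in $C_G(Z(J)/Z)$. Then $Y$ centralizes $Z=J'$. Its actions on $\ov B$ and $Z(J)$ give an $H$-equivariant homomorphism
$$Y\longrightarrow\Theta\times\Hom(J_0,Z).$$
The second factor is a sum of copies of $\KK(1)$, and $\KK(3)\not\cong\KK(1)$ because $p\ge5$. Hence the image contains $\Theta\times1$. So a $p$-element of $C_G(J_0)$ induces a non-trivial unipotent element on $\ov B$. But $T\in\Syl_p(N_G(J_0))$ by Lemma~\ref{max}, and this contradicts (\ref{e:nounip}).

Thus $Q=V$ is centric, and $N(V)/V$ acts faithfully and irreducibly on $V$ with best offender $B/V$. The normal subgroup $M$ of $N(V)/V$ supplied by Theorem~\ref{FF} contains $K/V$. The group $M\cap(P/V)$ contains a Sylow $p$-subgroup of $M$ and has no non-trivial normal $p$-subgroup. By Tits' lemma it equals $M$. As $M$ is perfect, $M=K/V$.
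\end{proof}

\begin{Lem}\label{nofield}
$T=B$.
\end{Lem}

\begin{proof}
Suppose otherwise. The centralizer of an involution of $K$ is a complement to $V$ in $P$. So, in suitable coordinates, some $\sigma\in T$ of order $p$ acts on $K=\KK^2\rtimes\SL_2(q)$ as a field automorphism. Put $q=q_0^p$ and
$$V_0=C_V(\sigma),\qquad K_0=C_K(\sigma)=V_0\rtimes\SL_2(q_0),\qquad E=V_0\times\langle\sigma\rangle.$$
The $\FF_p\langle\sigma\rangle$-modules $V$, $Z$ and $B/Z$ are free.

We first show that $V\trianglelefteq N(V_0)$. Let $C$ be the centralizer of $V_0$ in $N(V_0)$, a group of characteristic $p$. By Lemma~\ref{selfcent}, $N_C(V)=V\langle\sigma\rangle$. As $V$ is the only abelian subgroup of index $p$ in this group, $V\langle\sigma\rangle\in\Syl_p(C)$. If $O_p(C)\le V$, then $O_p(C)=V$. Otherwise $O_p(C)\ge[V,\sigma]$, and $O_p(C)\cap V$ is the only abelian subgroup of index $p$ in $O_p(C)$, since $|[V,\sigma,\sigma]|>p$. Now $V$ centralizes this subgroup and the quotient of $O_p(C)$ by it, so $V\le O_p(C)$. In both cases $V$ is characteristic in $C$, as required.

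It follows that $C=V\langle\sigma\rangle$ and so $C_{N(E)}(E)=E$. Also $N(V_0)$ maps to the abelian group $\Aut(\KK)$, and $\sigma$ has non-trivial image. Thus no element of $N(V_0)$ inverts $\sigma$.

Next let $G_\sigma$ be the centralizer of $\sigma$ in $N(\langle\sigma\rangle)$ and put $Y=O_p(G_\sigma)$. The group $K_0$ normalizes $N_Y(E)$ and is irreducible on $E/\langle\sigma\rangle$. So $N_Y(E)$ induces on $E$ a submodule of the irreducible $K_0$-module $\Hom(V_0,\langle\sigma\rangle)$. Suppose that it induces the whole module, and write $V_0=\langle v\rangle\times V_0^*$ with $v\ne1$. Then $N(E)$ induces the transvection $v\mapsto v\sigma$ centralizing $V_0^*\langle\sigma\rangle$. Since $V_0\le[V,\sigma]$, it also induces the transvection $\sigma\mapsto\sigma v$ centralizing $V_0$. These two generate $\SL_2(p)$, whose involution normalizes $V_0$ and inverts $\sigma$. This is a contradiction. Hence $N_Y(E)\le E$, and so $Y\le E$. As $G_\sigma$ has characteristic $p$, we obtain $E=Y\trianglelefteq G_\sigma$.

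Finally, $J=B$ is centric, so the kernel of $G=N(B)$ on $\ov B$ is a normal $p$-subgroup of $N_G(V)$. It lies in $T$ and hence equals $B$. Choose $y\in G$ mapping to a non-trivial element of $C_\Theta(\sigma)$. Then $\sigma^y\in B\sigma$. By freeness of $B/Z$ and $Z$, all elements of order $p$ in $B\sigma$ are $B$-conjugate, so we may take $y\in G_\sigma$. Then $y$ normalizes $E\cap B=V_0$ and hence $C_B(V_0)=V$. But $y$ moves $\ov X$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $\F\ne\F_1$, then Lemmas~\ref{max}, \ref{selfcent} and~\ref{nofield} show that $P=K$ and that $V$ is a $q$-pearl. The system $\F_T(P)$ is generated by $\Aut_P(V)$ and $\Aut_P(T)$. The first lies in $\F_1$ by definition and the second by Lemma~\ref{max}. This contradicts the choice of $P$, and so $\F=\F_1$.

The automorphisms of a pearl which is normal in $S$ lie in a parabolic subsystem. Hence an obstruction has a pearl which is not normal in $S$, and Lemma~\ref{needed} gives the converse. The remaining assertions follow from Propositions~\ref{sylow} and~\ref{exist}.
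\end{proof}

\end{document}
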